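\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{max}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{The critical flux limitation exponent and a universal collapse law\\
in a fully parabolic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
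\noindent
This paper deals with the Neumann problem for the fully parabolic system
\[
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\qquad \tau v_t=\Delta v-v+u
\]
in a ball of $\R^n$, for a class of functions $f$ modeled on $f(\xi)=(1+\xi)^{-\alpha}$.

\noindent
For every $n\ge3$, every $\tau>0$ and every $\alpha\in(0,\frac{n-2}{2(n-1)})$, finite-time blow-up is shown to occur
for a set of radial initial data which is open in $C^0\times C^1$ and, at each mass level, dense in $L^1\times W^{1,1}$.
The upper bound for $\alpha$ cannot be increased. The solutions form a Dirac mass through the collapse of a thin
spherical shell. Its radius is asymptotic to $\kappa_n\sqrt{(T-t)/\tau}$, where the explicit constant $\kappa_n$
depends neither on $f$ nor on the data.

\noindent
The proof needs no global Lyapunov functional. It rests on a Liouville theorem for a one-dimensional limit system
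and on an approximate maximum principle for the signal gradient.
\end{abstract}

\section{Introduction}
Our subject is the formation of singularities in the chemotaxis system
\begin{equation}\label{00}
 \left\{\begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\\[1mm]
 \tau v_t=\Delta v-v+u,
 \end{array}\right.
\end{equation}
where $\tau>0$, and where the standard example for $f$ is
\begin{equation}\label{pr}
 f(\xi)=(1+\xi)^{-\alpha},\qquad \xi\ge0,
\end{equation}
with $\alpha>0$. Here $u$ is the density of a population which is attracted by a self-produced signal of
concentration $v$ (\cite{KS}). The decay of $f$ weakens the response to steep gradients (\cite{BBNS}, \cite{PVW}).

For the simplification in which the second equation reads $0=\Delta v-\frac1{|\Omega|}\int_\Omega u+u$,
Winkler (\cite{W}) found that
\[
 \alpha_c:=\frac{n-2}{2(n-1)}
\]
separates two regimes when $n\ge3$. All solutions are bounded if $\alpha>\alpha_c$, whereas concentrated radial
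solutions in balls blow up if $0<\alpha<\alpha_c$. Blow-up has since been proved for several related systems in which
the equation for $v$ is elliptic (\cite{Tello}, \cite{MVY}, \cite{ZengLi}, \cite{ZhouLiu}; the last paper also surveys
results for $\alpha=\alpha_c$). For \eqref{00} itself, boundedness is known when $\alpha>\alpha_c$ (\cite{W_unif}, see
also \cite{Kohatsu}). We are not aware of a published blow-up result for \eqref{00}--\eqref{pr} with $\alpha>0$.

{\bf The challenge of detecting blow-up without energy and without comparison.}\quad
If the signal equation is elliptic, the radial signal gradient is essentially determined by the accumulated mass
(\cite{JL}), and moment or comparison arguments become available. In \eqref{00} this gradient depends on the whole
history of $u$, and it may point away from the origin. When $f\equiv1$, the free energy compensates for this and
yields blow-up for a dense set of radial data (\cite{W13}; see \cite{CS} for quasilinear variants).
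No such functional is known for \eqref{00}--\eqref{pr} with $\alpha>0$.

{\bf Main results.}\quad
We shall instead follow one particular mechanism of aggregation down to arbitrarily small scales. We consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\quad \tau v_t=\Delta v-v+u,\qquad & x\in\Omega,\ t>0,\\[1mm]
 \partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
where
\begin{equation}\label{f1}
 f\in C^2([0,\infty))\ \mbox{is positive}
\end{equation}
and
\begin{equation}\label{init}
 u_0\in C^0(\bom)\ \mbox{and}\ v_0\in C^1(\bom)\ \mbox{are nonnegative, with }\partial_\nu v_0=0\mbox{ on }\partial\Omega.
\end{equation}
For blow-up we assume that with some $\alpha\in(0,\frac12)$,
\begin{equation}\label{f2}
 \frac{f(s\xi)}{f(\xi)}\to s^{-\alpha}\quad\mbox{for all }s>0
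 \qquad\mbox{and}\qquad
 \frac{\xi^{\alpha_c}f(\xi)}{\ln\xi}\to\infty\qquad\mbox{as }\xi\to\infty.
\end{equation}
This covers \eqref{pr} for all $\alpha\in(0,\alpha_c)$. It also covers $f(\xi)=(1+\xi)^{-\alpha_c}\ln^\gamma(e+\xi)$
for all $\gamma>1$.

We write $p:=1-2\alpha\in(0,1)$ and $b(z):=zf(z^2)$, and we define a profile $U$ by
\begin{equation}\label{Q}
 U:=Q',\qquad\mbox{where}\quad Q'=\frac{1-|Q|^{1+p}}{1+p}\ \mbox{ in }\R,\quad Q(0)=0.
\end{equation}
We let $\kappa_n$ denote the unique positive solution of
\begin{equation}\label{kappa}
 \int_0^\kappa s^{n-1}e^{s^2/4}\,ds=\kappa^{n-2}e^{\kappa^2/4}.
\end{equation}

\begin{theo}\label{main}
Let $n\ge3$, $R>0$, $\Omega=B_R(0)\subset\R^n$ and $\tau>0$, and assume \eqref{f1} and \eqref{f2}. Let $\cX$ be the set
of radially symmetric pairs satisfying \eqref{init}, with the topology of $C^0(\bom)\times C^1(\bom)$.
Then there is an open subset $\mathcal B$ of $\cX$ with the following properties.

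{\rm(i)} For each $(\bar u,\bar v)\in\cX$ with $\bar u\not\equiv0$ there are $(u_{0k},v_{0k})\in\mathcal B$ with
$\int_\Omega u_{0k}=\int_\Omega\bar u$ which converge to $(\bar u,\bar v)$ in $L^1(\Omega)\times W^{1,s}(\Omega)$
for all $s\in[1,\frac n{n-1})$.

{\rm(ii)} If $(u_0,v_0)\in\mathcal B$, then the solution of \eqref{0} blows up at a finite time $T$. The function $u$
is bounded outside each neighborhood of the origin, and there are $m_*>0$ and $u_*\in L^1(\Omega)$ such that
\[
 u(\cdot,t)\stackrel{\star}{\rightharpoonup}m_*\delta_0+u_*\qquad\mbox{in the sense of measures as }t\nearrow T.
\]

{\rm(iii)} For each such solution there are $\mu>0$ and a function $\rho$ with
\begin{equation}\label{law}
 \rho(t)=(\kappa_n+o(1))\sqrt{\frac{T-t}{\tau}}\qquad\mbox{as }t\nearrow T
\end{equation}
such that, with $g(t):=\mu\rho^{1-n}(t)$,
\begin{equation}\label{profile}
 \sup_{x\in\Omega}\bigg|\frac{u(x,t)}{g(t)\,b(g(t))}-U\Big(b(g(t))\,(|x|-\rho(t))\Big)\bigg|\to0
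 \qquad\mbox{as }t\nearrow T.
\end{equation}
\end{theo}

{\bf Remark.}\quad
Flux limitation thus changes the width and the shape of the collapsing shell, but not its law of motion.
For \eqref{pr} with $0<\alpha<\alpha_c$ we obtain that $(T-t)^{(n-1)(1-\alpha)}\|u(\cdot,t)\|_{L^\infty(\Omega)}$ has a
finite positive limit. This growth is faster than the rate $(T-t)^{-(1-\alpha)/(1-2\alpha)}$ suggested by scaling.

The following complement is known for $\tau=1$ (\cite{W_unif}), and the value of $\tau$ plays no role in its proof.
Together with Theorem \ref{main} it shows that $\alpha_c$ is the critical exponent of \eqref{00}--\eqref{pr} in balls,
for all $n\ge3$ and $\tau>0$.

\begin{prop}\label{bdd}
Let $n\ge3$ and $\tau>0$, and let $\Omega\subset\R^n$ be a smoothly bounded domain. Assume \eqref{f1}, \eqref{init} and
$f(\xi)\le K_f(1+\xi)^{-\alpha}$ for all $\xi\ge0$, with some $K_f>0$ and $\alpha>\alpha_c$.
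Then the solution of \eqref{0} is global and bounded.
\end{prop}

We do not treat \eqref{pr} with $\alpha=\alpha_c$, and we make no claim about nonradial perturbations of the shells.
Moreover, \eqref{f2} requires regular variation of $f$, while a lower bound suffices in the elliptic case of \cite{W}.

{\bf Main ideas and their origins.}\quad
A shell of radius $\rho$ has a width $\ell\approx1/b(\rho^{1-n})$, and \eqref{f2} ensures that $\ell\ll\rho$.
On the scale $\ell$ one sees a one-dimensional system with the steady state $Q$. In Section \ref{s3} we prove that, for
every $\tau>0$, ancient solutions close to this state are stationary. On the scale $\rho$, the signal gradient nearly
solves a heat equation on each side of the shell. The defect is due to cells outside the shell, and in Section \ref{s4}
we absorb it by using the fast drift of these cells toward the shell. In Section \ref{s5} we identify the limit on the
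scale $\rho$ as a solution of a supercooled Stefan problem, and we derive \eqref{law}.

The closest precedents are the collapsing rings of the parabolic-elliptic system with $f\equiv1$, which were found in
\cite{HMV} and constructed and shown to be radially stable in \cite{CGMN}. Those rings are driven by transport and have
a radius of order $(T-t)^{1/n}$. Our energy estimate borrows the use of $L^2$ distances up to a shift from the theory of
viscous shocks (\cite{KV}), the weight $1/U$ from \cite{Sat} and \cite{CGMN}, and backward Gaussian weights from
\cite{GK}. The passage from Liouville theorems to uniform estimates is in the spirit of \cite{MZ}.
In Section \ref{s5} we use the classical Baiocchi-Duvaut transformation (see \cite{Fr}).

\section{Local existence and transformation to a one-dimensional system}
The usual contraction argument and parabolic regularity theory (cf.~\cite{HW}) give the following.

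\begin{prop}\label{loc}
Let $\Omega$ be a smoothly bounded domain, let $\tau>0$, and assume \eqref{f1} and \eqref{init}. Then \eqref{0} has a
unique maximal classical solution $(u,v)\in C^0([0,\tm);C^0(\bom)\times C^1(\bom))$. It is nonnegative, it conserves
$\int_\Omega u$, and it inherits radial symmetry. If $\tm<\infty$, then $u$ is unbounded in $\Omega\times(0,\tm)$.
\end{prop}

Up to the end of Section \ref{s5} we work under the hypotheses of Theorem \ref{main}. For radial solutions we put
\[
 M(r,t):=\int_0^rs^{n-1}u(s,t)\,ds,\qquad Z(r,t):=-r^{n-1}v_r(r,t),\qquad L:=\partial_r^2-\frac{n-1}r\,\partial_r.
\]
Then $M_r\ge0$, $M(R,\cdot)$ is constant, $M(0,\cdot)=Z(0,\cdot)=Z(R,\cdot)=0$, and
\begin{equation}\label{MZ}
 M_t=LM+b(r^{1-n}Z)M_r,\qquad \tau Z_t=L(Z-M)-Z\qquad\mbox{in }(0,R)\times(0,\tm).
\end{equation}
The width of a shell of radius $r$ will be measured by
\[
 \ell(r):=\Big((1+p)\,r^{n-1}\int_0^{r^{1-n}}b(z)\,dz\Big)^{-1}.
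\]
Let $\varphi(z):=|z|^{p-1}z$. By \eqref{f2}, the uniform convergence theorem and Karamata's theorem for regularly
varying functions (\cite[Theorems 1.5.2 and 1.5.11]{BGT}), as $r\searrow0$ we have
\begin{equation}\label{ell}
 \ell(r)\,b(r^{1-n}z)\to\varphi(z)\ \mbox{ uniformly for bounded }z,\qquad
 \frac{r\ell'(r)}{\ell(r)}\to(n-1)p,\qquad \frac{\ell(r)|\ln r|}{r}\to0.
\end{equation}
In particular, $\ell$ increases near $0$, it takes comparable values at comparable radii, and $\ell(r)\ge cr^n$.
For each $c>0$, the function $e^{-cr/\ell(r)}$ vanishes faster than any power of $r$.

We shall also use the following invariance, which preserves \eqref{f1} and \eqref{f2}: for $\mu>0$,
\begin{equation}\label{scale}
 (u,v)\ \mbox{solves \eqref{00} if and only if }\ \mu^{-1}(u,v)\ \mbox{solves \eqref{00} with }f_\mu(\xi):=\mu f(\mu^2\xi).
\end{equation}
Finally, we record the standard local $L^1$--$L^\infty$ estimate for linear equations with bounded drift
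(Moser iteration; see \cite[Chapter VI]{Lieb}) in its radial form. Here $M$ is extended by constants beyond $[0,R]$.

\begin{lem}\label{moser}
Let $r\in[0,R]$, $d\in(0,R]$, $t<\tm$ and $I:=[(t-d^2)_+,t]$. If $b(|\nabla v(x,s)|)\le\frac1d$ whenever
$||x|-r|\le d$ and $s\in I$, then with $C=C(n)$,
\[
 u(r,t)\le\frac{C}{d\,(r+d)^{n-1}}\,\sup_{s\in I}\big(M(r+d,s)-M(r-d,s)\big)+C\sup_{||x|-r|\le d}u_0(x).
\]
The last term can be omitted if $t\ge d^2$.
\end{lem}

\section{Rigidity of the planar layer}\label{s3}
In this section all integrals extend over $\R$ unless otherwise stated, and $\|\cdot\|$ is the norm of $L^2(\R)$.
We put $P:=\varphi(Q)$ and $\beta:=P'=p|Q|^{p-1}U$. By \eqref{Q}, $Q$ is odd with $Q(\pm\infty)=\pm1$, and $U'=-PU$.
Hence $U$ is comparable to $e^{-|y|}$. Moreover $\int U=\int\beta=2$, $\beta\ge pU$, and
\begin{equation}\label{Ufacts}
 \max\Big\{Q^p,\frac1{1+p}\Big\}\,(1-Q)\le U\le\frac1{1+p}\qquad\mbox{on }[0,\infty).
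\end{equation}

\subsection{Two coercive quadratic forms}
Let $\bar g:=\frac12\int\beta g$ and $\langle g\rangle:=\frac12\int Ug$. We need three inequalities with explicit
constants. The first is a variance bound of Chernoff type.

\begin{lem}\label{poinc}
{\rm(i)} If $g'\in L^2(\R)$, then $\int\beta(g-\bar g)^2\le p\|g'\|^2$ and
$(\bar g-\langle g\rangle)^2\le\frac{1-p}4\|g'\|^2$.

{\rm(ii)} If $\int U(g^2+g'^2)<\infty$ and $\langle g\rangle=0$, then $\int\beta g^2\le9(1+p)^2\int Ug'^2$.
\end{lem}
\begin{proof}
(i) For $y_1<y_2$ we have $(g(y_2)-g(y_1))^2\le(Q(y_2)-Q(y_1))\int_{y_1}^{y_2}g'^2/U$. Therefore
\[
 \int\beta(g-\bar g)^2\le\frac12\int\frac{g'^2(y)}{U(y)}
 \iint_{y_1<y<y_2}\beta(y_1)\beta(y_2)\big(Q(y_2)-Q(y_1)\big)\,dy_1dy_2\,dy.
\]
Since $\beta Q=-pU'$, the double integral equals $2pU(y)$, which gives the first claim. Next,
$\bar g-\langle g\rangle=-\frac12\int(P-Q)g'$. By \eqref{Ufacts} we have $|P-Q|\le U$, so that
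$\|P-Q\|^2\le2\int_0^1(\sigma^p-\sigma)\,d\sigma\le1-p$.

(ii) Let $D:=\int Ug'^2$ and $g_0:=g-g(0)$. On $(0,\infty)$ we have $1-P\le1-Q$ and $1-P\le pQ^{p-1}(1-Q)$, and hence
$(1-P)^2\le(1+p)^2\beta U$. From $\int_0^\infty\beta g_0^2\le2\int_0^\infty(1-P)|g_0g'|$ and its analogue on
$(-\infty,0)$ we get $\int\beta g_0^2\le4(1+p)^2D$. Also
$|g(0)|=|\langle g_0\rangle|\le\frac12\int(1-|Q|)|g'|\le\frac{1+p}2\sqrt{2D}$, that is, $\int\beta g^2(0)\le(1+p)^2D$.
The triangle inequality completes the proof.
\end{proof}

We use different energies in two ranges of $\tau$. If $\tau\ge\frac16$, we let $\iota:=0$, $j:=2\tau$,
$\Lambda(m,\zeta):=\int U(m+2\tau\zeta)$ and
\[
 \cA(m,\zeta):=\|m'\|^2+\frac12\int\beta m^2-\int\beta\zeta m+2\|\zeta'\|^2-2\int m'\zeta'.
\]
If $\tau<\frac16$, we let $\iota:=1$, $j:=6(1+p)^2$, $\Lambda(m,\zeta):=\int m$ and, with $\xi:=m/U$,
\[
 \cA(m,\zeta):=\int U\xi'^2-\int\beta\zeta\xi+j\Big(\frac1\tau\|\zeta'\|^2-\int U\xi'\zeta'+\int\beta\zeta^2\Big).
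\]
In both cases we set $\omega:=U^{-\iota}$ and
\[
 \cN^2(m,\zeta):=\int\omega\,(m'^2+\iota m^2)+\|\zeta'\|^2+\int\beta\,(m^2+\zeta^2).
\]

\begin{lem}\label{coer}
There are $c,C>0$ such that $\cA\ge c\,\cN^2-C\Lambda^2$ whenever $\cN$ is finite.
\end{lem}
\begin{proof}
Both $\cA$ and $\Lambda$ are bounded with respect to $\cN$. After subtracting a multiple of $(U,0)$ and using Young's
inequality, we may thus assume that $\Lambda=0$.

Let $\iota=0$ and $w:=m-\zeta$. By Lemma \ref{poinc} (i),
\[
 \cA=\|w'\|^2+\|\zeta'\|^2+\frac12\int\beta(w^2-\zeta^2)\ge S-\bar\zeta^{\,2},
 \qquad S:=\|w'\|^2+\bar w^2+\Big(1-\frac p2\Big)\|\zeta'\|^2.
\]
The constraint says that $\langle\zeta\rangle=-\langle w\rangle/(1+2\tau)$. With $d:=\frac12\sqrt{1-p}$ it follows that
$|\bar\zeta|\le d\|\zeta'\|+\frac34(|\bar w|+d\|w'\|)$, and hence
\[
 \bar\zeta^{\,2}\le\Big(\frac{d^2}{1-p/2}+\frac9{16}(1+d^2)\Big)S\le\frac{61}{64}\,S.
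\]
Thus $\cA\ge\frac3{64}S$, and $\cN^2\le CS$ by Lemma \ref{poinc} (i).

Let $\iota=1$, $D:=\int U\xi'^2$, $S_1:=j\int\beta\zeta^2$ and $S_2:=\frac j\tau\|\zeta'\|^2$. Now $\langle\xi\rangle=0$.
Lemma \ref{poinc} (ii) and the inequality $j\tau U\le2$ give
\[
 \Big|\int\beta\zeta\xi\Big|+j\Big|\int U\xi'\zeta'\Big|
 \le2\sqrt{\tfrac38DS_1}+2\sqrt{\tfrac12DS_2}\le\sqrt{\tfrac78}\,(D+S_1+S_2).
\]
So $\cA\ge c(D+S_1+S_2)$. This controls $\cN^2$, because $m'=U(\xi'-P\xi)$ and $p\int U\xi^2\le\int\beta\xi^2\le CD$.
\end{proof}

\subsection{A Liouville theorem}
In our application, perturbations of the second component need not decay in space. We therefore combine
Lemma \ref{coer} with a Gaussian weight.

\begin{prop}\label{liou}
For each $C_*>0$ there is $\eps_0=\eps_0(p,\tau,C_*)>0$ with the following property. Let $(\sM,\sZ)$ be a classical
solution of
\begin{equation}\label{1d}
 \sM_t=\sM_{xx}+\varphi(\sZ)\sM_x,\qquad\tau\sZ_t=\sZ_{xx}-\sM_{xx}\qquad\mbox{in }\R\times(-\infty,0].
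\end{equation}
Let $X$ be continuous with $|X(t)-X(s)|\le C_*(1+\sqrt{|t-s|})$ for all $s,t\le0$, and suppose that
\[
 |\sZ-Q(x-X)|\le\eps_0\qquad\mbox{and}\qquad|\sM-Q(x-X)|\le\min\big\{\eps_0,\,C_*e^{-\frac34|x-X|}\big\}.
\]
Then $\sM\equiv\sZ\equiv Q(x-x_0)$ for some $x_0\in\R$.
\end{prop}
\begin{proof}
All constants depend only on $p$, $\tau$ and $C_*$. By interior $L^q$ and Schauder estimates, applied to the two
equations in turn, the derivatives in \eqref{1d} and $\sZ_x$ are bounded. Applying them to $\sM\mp1$, we see that
$\sM_x$, $\sM_{xx}$ and $\sM_t$ are $O(e^{-\frac34|x-X|})$.

{\em Step 1: Choice of a shift.} For $Y\in\R$ put
\[
 y:=x-Y,\qquad m:=\sM-Q(y),\qquad z:=\sZ-Q(y),\qquad\zeta:=z-\iota m,
\]
and regard $\Lambda(m,\zeta)$ as a function of $(Y,t)$. At $Y=X(t)$ it is $O(\sqrt{\eps_0})$. If $\iota=1$, then
$\partial_Y\Lambda=2$. If $\iota=0$, then $\partial_Y\Lambda=(1+2\tau)\int U^2-\int U'(m+2\tau z)\ge c$ as long as
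$\eps_0$ and $|Y-X(t)|$ are small. So there is a $C^1$ function $Y=X+O(\sqrt{\eps_0})$ with $\Lambda\equiv0$, and
$\dot Y$ is bounded. With this choice, $|m|+|z|\le C\sqrt{\eps_0}$ and $|m|+|m_x|\le Ce^{-\frac34|y|}$. If $\iota=1$,
then moreover
\begin{equation}\label{Ydot}
 2|\dot Y|=\Big|\int(\varphi(\sZ)-\varphi(\sM))\,\sM_x\Big|\le C\eps_0^p.
\end{equation}
With time derivatives taken at fixed $x$, we have
\[
 m_t=m_{xx}+Pm_x+\beta z+\dot YU+\cR,\qquad \zeta_t=\frac1\tau\zeta_{xx}+\partial_xF_1+F_2.
\]
Here $\cR=\cR_1+\cR_2$ with $\cR_1:=(\varphi(Q+z)-P)m_x$ and $\cR_2:=(\varphi(Q+z)-P)U-\beta z$, and
\[
 (F_1,F_2):=\Big(-\frac{m_x}\tau,\ \dot YU\Big)\ \mbox{ if }\iota=0,\qquad
 (F_1,F_2):=(-m_x-Pm,\ -\beta\zeta-\cR)\ \mbox{ if }\iota=1.
\]

{\em Step 2: A weighted energy.} Fix $t_0\le0$ and a large number $S$. For $t\le t_0$ let
\[
 s:=S+t_0-t,\qquad\Gamma(x,t):=s^{-\frac12}e^{-\tau(x-Y(t_0))^2/4s},\qquad\gamma(t):=\Gamma(Y(t),t).
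\]
Then $\tau\Gamma_t=-\Gamma_{xx}$. Since $|Y(t)-Y(t_0)|\le C\sqrt s$, we have
\begin{equation}\label{Gam}
 cs^{-\frac12}\le\gamma\le s^{-\frac12},\qquad|\dot\gamma|+|\Gamma_x|\le Cs^{-\frac12}\gamma,\qquad
 |\Gamma-\gamma|\le Cs^{-\frac12}|y|\gamma.
\end{equation}
The function $E:=\frac\gamma2\int\omega(y)m^2+\frac j2\int\Gamma\zeta^2$ is bounded, and
\begin{equation}\label{Eprime}
 \dot E=\frac{\dot\gamma}2\int\omega m^2-\frac{\gamma\dot Y}2\int\omega'm^2+\gamma\int\omega mm_t
 -\frac j\tau\int\Gamma\zeta_x^2+j\int\big(\Gamma\zeta F_2-(\Gamma\zeta)_xF_1\big).
\end{equation}
Let $J:=\ln^2s$. Let $\tilde\zeta$ be the continuous function which equals $\zeta$ for $|y|\le J$ and is constant on each
of the two remaining half-lines, and write $\cN:=\cN(m,\tilde\zeta)$. In all terms of \eqref{Eprime} except the fourth,
the region $|y|>J$ contributes $O(\gamma e^{-J/2})=O(\gamma s^{-2})$. Likewise $\Lambda(m,\tilde\zeta)=O(s^{-2})$.
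Furthermore,
\begin{equation}\label{locN}
 \sup_{|y|\le1}(m^2+\zeta^2)\le C\cN^2,\qquad\int_{|y|\le J}(\omega m^2+\zeta^2)\le CJ^2\cN^2.
\end{equation}

We next show that
\begin{equation}\label{rem}
 \int_{|y|\le J}|\cR|\,(\omega|m|+\iota|\zeta|)\le C\eps_0^{p/6}\cN^2.
\end{equation}
Indeed, $|\cR_2|\le C\beta|z|\min\{1,|z/Q|\}\le C\eps_0^{p/4}|Q|^{-p/2}\beta|z|$. The weight $|Q|^{-p/2}\beta$ is
integrable near $0$ and comparable to $U$ for $|y|\ge1$, so this settles the contribution of $\cR_2$. For $\cR_1$, the
bound $|\cR_1|\le C\eps_0^{p/2}|m_x|$ suffices if $\iota=1$, and it suffices on $|y|\le1$ if $\iota=0$. In the remaining
case we use that $|\cR_1|\le C|z||m_x|$ for $|y|\ge1$, and that $m^2=|m|^{2/3}|m|^{4/3}\le C\eps_0^{1/3}U$.

If $\iota=0$, then $|\dot Y|\le C|\int U(\sM_t+2\tau\sZ_t)|\le C(\cN+s^{-2})$ by the equations and an integration by
parts. In both cases, \eqref{Gam} and \eqref{locN} thus allow us to drop the first term of \eqref{Eprime} and to replace
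$\Gamma$ by $\gamma$ on $|y|\le J$, at the cost of $C\gamma(s^{-1/2}J^2\cN^2+s^{-2})$. The terms containing $\dot YU$
then add up to $\gamma\dot Y\Lambda(m,\zeta)=0$, within the same error. The second term of \eqref{Eprime} occurs only if
$\iota=1$, and it is controlled by \eqref{Ydot}. We integrate by parts in the third term, using $m_x+Pm=U\xi_x$ if
$\iota=1$. Together with \eqref{rem}, this gives
\[
 \dot E\le-\gamma\cA(m,\tilde\zeta)-\frac j\tau\int_{|y|>J}\Gamma\zeta_x^2
 +C\big(\eps_0^{p/6}+s^{-\frac12}J^2\big)\gamma\cN^2+C\gamma s^{-2}.
\]
For small $\eps_0$ and large $S$, Lemma \ref{coer} therefore yields
\[
 \dot E\le-c\mathcal D+Cs^{-\frac52},\qquad\mbox{where}\quad\mathcal D:=\gamma\cN^2+\int\Gamma\zeta_x^2.
\]

{\em Step 3: Conclusion.} As $|Y(t)-Y(t_0)|\le C\sqrt s$, the Gaussian Poincar\'e inequality implies that
$\int\Gamma\zeta^2\le C\zeta^2(Y(t),t)+Cs\int\Gamma\zeta_x^2$. By \eqref{locN} we obtain
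$E\le Cs\mathcal D+Cs^{-5/2}$, and so $\frac d{dt}(s^{-c}E)\le Cs^{-\frac52-c}$ for some $c>0$.
Integration over $(-\infty,t_0)$ shows that $E(t_0)\le CS^{-3/2}$, that is,
\[
 \int\omega m^2+j\int e^{-\tau y^2/4S}\zeta^2\le\frac CS\qquad\mbox{at }t=t_0.
\]
Letting $S\to\infty$ we find that $m=z=0$ at the arbitrary time $t_0$. Then $\sZ_t=0$ by \eqref{1d}, so $Y$ is constant.
\end{proof}

\section{Blow-up of thin shells}\label{s4}
\subsection{Initial data and a continuity argument}
Fix an even function $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$, and let
$\psi(z):=\min\{1,z^ne^{n(z^2-1)}\}$. For small $\lambda>0$ we define
\[
 u_\lambda(r):=\frac1{\lambda^{n-1}\ell(\lambda)}\,U\Big(\frac{r-\lambda}{\ell(\lambda)}\Big),\qquad
 v_\lambda(r):=\int_r^Rs^{1-n}\chi\Big(\frac{2s}R\Big)\psi\Big(\frac s\lambda\Big)Q\Big(\frac{s-\lambda}{\ell(\lambda)}\Big)ds.
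\]
Throughout this section $H\ge1$ is fixed, and $(u_0,v_0)\in\cX$ is any pair with
\begin{equation}\label{data}
 \|u_0-u_\lambda\|_{L^\infty(\Omega)}<H\qquad\mbox{and}\qquad\|\nabla v_0-\nabla v_\lambda\|_{L^\infty(\Omega)}<H.
\end{equation}
We track the shell by a maximally extended solution of
\begin{equation}\label{rho}
 \dot\rho=-\frac{Z(\rho,t)}{\ell(\rho)},\quad\rho(0)=\lambda,\qquad\mbox{and we write}\qquad
 y:=\frac{r-\rho(t)}{\ell(\rho(t))},\quad W:=Z-Q(y).
\end{equation}
Let $T_*\le\tm$ be the largest time such that on $[0,T_*)$ the function $\rho$ exists and
\begin{align}
 &0<\rho\le5\lambda\quad\mbox{and}\quad|Z|\le2+HR^{n-1}&&\mbox{for }0\le r\le R,\label{B1}\\
 &|W|\le\eps\quad\mbox{and}\quad|M-1-Q(y)|\le\eps&&\mbox{for }(1-\eta)\rho\le r\le r_1,\label{B2}\\
 &Z\ge-2\quad\mbox{and}\quad r^{1-n}Z\le H+1-\theta r\rho^{-n}&&\mbox{for }0\le r\le(1-\eta)\rho.\label{B3}
\end{align}
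We call a constant {\em universal} if it depends only on $n$, $p$ and $\tau$. We fix $K_0$ with $Q(K_0)=0.98$ and put
$C_0:=3e^{4K_0/5}$. The parameters are chosen in the following order.
\begin{itemize}
\item The universal number $\eps\le\frac1{200}$ is as small as Lemma \ref{virial} requires, and it satisfies
$2\eps\le\eps_0(p,\tau,C_*)$. Here $C_*:=2\max\{C_0,C_1\}$, with $C_1$ from Lemma \ref{hold}.
\item The universal number $\theta\in(0,\frac12e^{-n})$ is determined by $C_1$ in Lemma \ref{inside}.
\item The universal number $\eta\le\frac\eps{12n}$ satisfies $\eta\le\eta'(\frac\eps2)$, with $\eta'$ from Lemma \ref{impr}.
\item The radius $r_1\le\min\{1,\frac R2\}$ satisfies $2^n(H+1)r_1^{n-1}\le\frac\eps4$.
\end{itemize}
The proofs will show that $C_1$ and $\eta'$ do not depend on $\eps$, $\theta$, $\eta$ and $r_1$.
All statements below refer to sufficiently small $\lambda$ and to times in $[0,T_*)$. Constants $c,C$ are independent of
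$\lambda$ and of the data. The symbol $o(1)$ denotes quantities which vanish as $\lambda\to0$, uniformly in all
other variables and in the data.

By \eqref{ell}, for each $c>0$ we have $u_\lambda\le1$ where $|r-\lambda|\ge c\lambda$. Also
$\int_0^rs^{n-1}u_\lambda\,ds=1+Q(y)+o(1)$ at $t=0$, and this integral is at most $1+Q(y)$ if $r\le\lambda$. Finally,
\begin{equation}\label{W0}
 |W(r,0)|\le3n\Big(1-\frac r\lambda\Big)_++Hr^{n-1}\qquad\mbox{for }r\le r_1.
\end{equation}
Hence \eqref{B1}--\eqref{B3} hold strictly at $t=0$. Since $r^{1-n}Z=-v_r$ is continuous up to $r=0$, it follows that
$T_*>0$. Note that $|Z|\le2$, $|W|\le3$ and $M\le3$ for $r\le r_1$ and $t<T_*$.

\subsection{The motion of the shell}
The equation for $Z$ alone forces the shell to move on the parabolic scale. We write
$L^*\phi:=\phi''+(n-1)(\phi/r)'$.

\begin{lem}\label{hold}
With a universal constant $C_1\ge1$, for all $s$ and $t$ we have
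\[
 |\rho(t)-\rho(s)|\le C_1\Big(\ell\big(\min\{\rho(t),\rho(s)\}\big)+\sqrt{|t-s|}\Big).
\]
\end{lem}
\begin{proof}
We may assume that $d:=\rho(s)-\rho(t)\ge3K_0\ell(\rho(t))$. On the middle third of $[\rho(t),\rho(s)]$ we then have
$Z(\cdot,t)\ge0.9$ and $Z(\cdot,s)\le\eps$ by \eqref{B2} and \eqref{B3}. As $r\ge\frac d3$ there, this interval supports a
function $\phi\ge0$ with $\int\phi=d$ and $|L^*\phi|\le C(n)d^{-2}$. Testing the second equation in \eqref{MZ} by $\phi$
gives $\frac{\tau d}2\le C(n)|t-s|/d$.
\end{proof}

A moment of $1-Z$ shows that the shell must reach the origin.

\begin{lem}\label{virial}
For $s\le t$ we have $\rho(t)\le4\rho(s)$ and $t-s\le4\tau\rho^2(s)$. In particular, $\rho\le4\lambda$ and
$T_*\le4\tau\lambda^2$.
\end{lem}
\begin{proof}
Let $a:=\max_{[s,t]}\rho$, $\phi(r):=r\chi(r/a)$ and $\Phi:=\int_0^R(1-Z)\phi\,dr$. The function $L^*\phi$ is supported
in $[a,2a]$, and it satisfies $\int L^*\phi=-n$ and $\int|L^*\phi|\le C(n)$. On $[a,2a]$ we have $|M-Z-1|\le2\eps$.
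For positive times, $M-Z=O(r^n)$ and $(M-Z)_r=O(r^{n-1})$ near $r=0$, so no boundary terms arise in
\[
 \tau\dot\Phi=\int(M-Z)L^*\phi+\int Z\phi\le-n+C(n)\eps+4a^2\le-1.
\]
Here we have taken $\eps$ small. By \eqref{B2} and \eqref{B3},
$\frac14\rho^2-2\eps a^2\le\Phi\le2\rho^2+2\eps a^2$. Thus
\[
 \frac14\rho^2(t')+\frac{t'-s}\tau\le2\rho^2(s)+4\eps a^2\le 2\rho^2(s)+\frac{a^2}8\qquad\mbox{for }t'\in[s,t].
\]
This gives first $a^2\le16\rho^2(s)$ and then $t-s\le4\tau\rho^2(s)$.
\end{proof}

\subsection{Confinement of the mass}
Because $T_*$ is small, little happens at a fixed distance from the origin.

\begin{lem}\label{far}
We have $M_r\le C/\ell(r)$ for all $r\in(0,R]$. For each fixed $a\in(0,r_1]$,
\[
 M(a,t)\le2+H(2a)^n+o(1),\qquad\mbox{and}\qquad\Big|Z-\chi\Big(\frac{2r}R\Big)\Big|\le Hr^{n-1}+o(1)\quad\mbox{for }r\ge a.
\]
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{moser} with $d=c\ell(r)$, by \eqref{B1} and \eqref{ell}. It implies that
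$\frac d{dt}\int\chi(r/a)M_r\,dr\le C(a)$, which gives the second.

On $[\frac a2,R]$, the function $Z-\chi(2r/R)$ solves $\tau g_t-Lg+g=\partial_rF_1+F_2$ with $|F_1|+|F_2|\le C(a)$.
The solution of this equation with zero initial and boundary values is $o(1)$, by the global H\"older estimate and
because $T_*=o(1)$. The remainder solves the homogeneous equation. It is bounded at $r=\frac a2$, it vanishes at $r=R$,
and initially its modulus is at most $Hr^{n-1}+o(1)$. Since $Lr^{n-1}\le0$, its modulus stays below
$Hr^{n-1}+o(1)+C'(a-r)_+^3+C''t$, with suitable $C'$ and $C''$ depending on $a$.
\end{proof}

Near the shell, the drift produces exponential tails. We put $\cP:=\partial_t-L-b(r^{1-n}Z)\partial_r$, so that $\cP M=0$.

\begin{lem}\label{tail}
We have $M\ge2-C_0e^{-\frac45|y|}-o(1)$ for $r\ge\rho$, and $M\le C_0e^{-\frac45|y|}+Cr^n$ for $r\le\rho$.
Moreover, $M\le Cr^n$ for $r\le(1-\frac\eta2)\rho$.
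\end{lem}
\begin{proof}
Write $\ell=\ell(\rho)$. Where $|r-\rho|\le\eta\rho$ and $|y|\ge K_0$, we infer from \eqref{ell}, \eqref{rho} and
\eqref{B2} that
\begin{equation}\label{drift}
 {\rm sgn}(y)\,\ell\,\Big(b(r^{1-n}Z)-\frac{n-1}r\Big)\ge\frac9{10}\qquad\mbox{and}\qquad\ell^2|y_t|\le\frac1{20}.
\end{equation}
So $\cP e^{-\frac45|y|}\ge0$ there. Let
\begin{equation}\label{Ebar}
 E:=e^{-\frac45(|y|-K_0)}\,\chi\Big(\frac{4(r-\rho)}{\eta\rho}\Big).
\end{equation}
The terms of $\cP E$ which contain derivatives of $\chi$ are $O(\ell^{-2}e^{-c\rho/\ell})$, and they are supported in
$|r-\rho|\le\frac\eta2\rho$. By \eqref{ell} we thus have $\cP E\ge-\min\{1,r^{n-1}\}$ for $|y|\ge K_0$.

In $\{y\ge K_0\}$, the maximum principle gives $2-M\le3E+3t+o(1)$. Indeed, this holds at $y=K_0$ and at $r=R$, and it
holds at $t=0$ because $(1-Q)'\le-0.98(1-Q)$ on $[K_0,\infty)$ by \eqref{Ufacts}.

In $\{y\le-K_0\}$ we have $b(r^{1-n}Z)\le b_H:=1+\max_{[0,H+1]}b$. Hence $g(r):=r^n-b_Hr^{n+1}$ satisfies
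$\cP g\ge(n+1)b_Hr^{n-1}-nb_Hr^{n-1}\ge r^{n-1}$ and $g\ge\frac12r^n$ there. The maximum principle gives
$M\le3E+(2H+3)g$ in this region. For $|y|\le K_0$ the claims are trivial.
\end{proof}

\subsection{The solution on the scale of the shell width}
We can now bring in the Liouville theorem.

\begin{lem}\label{micro}
Let $K\ge1$ and $\delta>0$. There is $a_0>0$ such that for small $\lambda$,

{\rm(i)} $|W|+|M-1-Q(y)|\le\delta$ whenever $|y|\le K$;

{\rm(ii)} $|W(r,t)-W(r',t)|\le\delta$ whenever $\rho(t)/K\le r\le a_0$ and $|r-r'|\le K\ell(r)$.
\end{lem}
\begin{proof}
We argue by contradiction along a sequence of solutions with $\lambda_k\to0$, times $t_k$ and radii $r_k\to0$, where
$r_k:=\rho(t_k)$ in the case of (i). With $h_k:=\ell(r_k)$ let
\[
 (\sM_k,\sZ_k)(x,s):=(M-1,Z)(r_k+h_kx,\,t_k+h_k^2s),\qquad X_k(s):=\frac{\rho(t_k+h_k^2s)-r_k}{h_k},
\]
for $-t_k/h_k^2\le s\le0$. We may assume that $t_k/h_k^2\to s_0\in[0,\infty]$. On bounded sets, $\sM_k$, $\sZ_k$ and, by
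Lemma \ref{far}, $\partial_x\sM_k$ are uniformly bounded. So $\sM_k$ solves a heat equation with bounded source, and
$\sZ_k$ solves a uniformly parabolic equation whose source is the sum of a bounded function and the derivative of one.
If $s_0<\infty$, the initial values converge locally uniformly along a subsequence by \eqref{data}. Parabolic
continuity estimates, valid up to the initial time, and \eqref{ell} thus yield a locally uniform limit $(\sM,\sZ)$
which solves \eqref{1d} weakly for $s>-s_0$, with bounded $\sM_x$.

(i) By Lemma \ref{hold} and \eqref{rho} we may also assume that $X_k\to X$ locally uniformly, where $X(0)=0$ and
$\dot X=-\sZ(X,s)$. If $s_0<\infty$, then $\sM=\sZ=Q(x-X)$ at $s=-s_0$, and we extend $\sM$, $\sZ$ and $X$ constantly to
earlier times. In either case we obtain a solution of \eqref{1d} in $\R\times(-\infty,0]$, which is classical by parabolic
regularity. By \eqref{B2} and Lemmas \ref{hold}, \ref{far} and \ref{tail}, Proposition \ref{liou} applies and gives
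$\sM=\sZ=Q(x-x_0)$. Now $\dot X=-Q(X-x_0)$ and $|Q(X-x_0)|\le\eps$ on $(-\infty,0]$. This forces $X\equiv x_0$, so
$x_0=0$, and (i) follows.

(ii) If $X_k(0)$ is bounded along a subsequence, we use (i). Otherwise Lemma \ref{hold} shows that $|y|\to\infty$ locally
uniformly in $(x,s)$. Then $\sM$ is constant by Lemmas \ref{far} and \ref{tail}. Hence $\sZ$ is a bounded solution of the
heat equation which is either ancient or has constant initial values. So $\sZ$ is constant, and so is the limit of $Q(y)$.
\end{proof}

\subsection{An approximate maximum principle}
The term $LM$ in \eqref{MZ} is not known to be pointwise small away from the shell. After a mollification, however,
it is dominated by the transport term in the equation for $M$, which has a sign. Let $\cH:=\tau\partial_t-L$.

\begin{lem}\label{amp}
Let $A\ge1$ and $\delta>0$. There is $a_0>0$ such that the following holds for small $\lambda$. Suppose that
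$\rho(t_0)\le a\le a_0$, and let $\cC\subset[\frac a2,2a]\times[(t_0-Aa^2)_+,t_0]$ be a closed rectangle with parabolic
boundary $\partial_p\cC$. Let $\sigma\in\{-1,1\}$ and $\cC^\sigma:=\cC\cap\{\sigma(r-\rho(t))\ge0\}$. If
$\Psi\in C^0(\cC)$ is nonnegative with $\cH\Psi=0$ in $\cC\setminus\partial_p\cC$ and $|W|\le\Psi$ on
$\cC^\sigma\cap\partial_p\cC$, then
\[
 |W|\le\Psi+\delta\qquad\mbox{in }\cC^\sigma.
\]
\end{lem}
\begin{proof}
At the times in question we have $\rho\le Ca$ by Lemma \ref{hold}. Let $d:=\sigma(r-\rho(t))$. If $a_0$ is small, then
\eqref{ell}, \eqref{B2} and \eqref{B3} provide constants such that
\begin{equation}\label{sign}
 \ell(a)\,\sigma\,b(r^{1-n}Z)\ge c_2-C_2\one_{\{d\le C_2\ell(a)\}}\qquad\mbox{for }r\in[\tfrac a4,4a].
\end{equation}
Put $h:=\frac{2(\tau+2)}{\tau c_2}\ell(a)$ and $k(x):=\frac1{\pi h}\,{\rm sech}\frac xh$, so that $\int k=1$ and
$|k'|\le k/h$. Choose a cut-off function $\phi$ on the scale $a$ which is supported in $[\frac a4,4a]$ and equals $1$ on
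$[\frac a3,3a]$, and define
\[
 \cK g(r):=\int k(r-s)\Big(\frac rs\Big)^{\frac{n-1}2}\phi(s)g(s)\,ds,\qquad r\in[\tfrac a2,2a].
\]
Conjugation by $r^{(n-1)/2}$ turns $L$ into $\partial_r^2-\frac{n^2-1}{4r^2}$. Terms containing derivatives of $\phi$
carry a factor $e^{-ca/h}$. Integrating by parts, we therefore obtain
\[
 |L\cK g-\cK Lg|\le\frac{Ch}{a^3}\sup_{[a/4,4a]}|g|\qquad\mbox{and}\qquad|\cK LM|\le\frac2h\,\cK M_r+\frac{Ch}{a^3}.
\]
Let $N:=1+\sigma-\sigma M$. By \eqref{MZ},
\[
 \cH Z=-LM-Z\qquad\mbox{and}\qquad\cH N=-\sigma(\tau-1)LM-\tau\sigma b(r^{1-n}Z)M_r.
\]
We use \eqref{sign}, the choice of $h$ and the fact that $M_r\ge0$ has integral at most $3$ over $[\frac a4,4a]$. This gives
\[
 \cH\,\cK\big[N\pm(Z-\sigma)\big]\le\frac{C_3}{h^2}e^{-d/h}+C_3\Big(\frac h{a^3}+1\Big)\qquad\mbox{in }\cC^\sigma.
\]
Choose $\vartheta\in C^1$ with $0\le\vartheta'\le1$ which is constant on $[0,\frac a8]$ and is the identity on
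$[\frac a4,\infty)$. Then $\tilde d:=\sigma(r-\vartheta(\rho))$ satisfies $\min\{d,\frac a4\}\le\tilde d\le d$ in
$\cC^\sigma$. By \eqref{rho} and Lemma \ref{micro} (i) we have $|\tilde d_t|=o(1)/h$, and hence
$\cH e^{-\tilde d/h}\le-\frac1{2h^2}e^{-\tilde d/h}$. With $t_1$ denoting the initial time of $\cC$, the functions
\[
 F_\pm:=\cK\big[N\pm(Z-\sigma)\big]+2C_3e^{-\tilde d/h}-\frac{C_3}\tau\Big(\frac h{a^3}+1\Big)(t-t_1)
\]
thus satisfy $\cH F_\pm\le0$ in $\cC^\sigma$.

We now take $K$ large, then $a_0$ small, and then $\lambda$ small. In $\cC':=\cC\cap\{d\ge K\ell(a)\}$, the last two
terms of $F_\pm$ and $\cK[Q(y)-\sigma]$ are then as small as we wish. The same holds for $\cK N$ by Lemmas \ref{far} and
\ref{tail}, and for $\cK W-W$ by Lemma \ref{micro} (ii). So we can achieve that $|F_\pm\mp W|\le\frac\delta3$ in $\cC'$.
By Lemma \ref{micro} (i) we also have $|W|\le\frac\delta3$ in $\cC\cap\{0\le d\le K\ell(a)\}$. Therefore
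$F_\pm\le\Psi+\frac{2\delta}3$ on the parabolic boundary of $\cC'$, and hence in $\cC'$. The claim follows.
\end{proof}

This improves the first inequality in \eqref{B2}.

\begin{lem}\label{impr}
{\rm(i)} For each $\delta>0$ there is $\eta'(\delta)>0$, depending only on $\delta$, $n$, $p$ and $\tau$, such that for
small $\lambda$ we have $|W|\le\delta$ whenever $|r-\rho|\le\eta'(\delta)\rho$.

{\rm(ii)} There is $c>0$ such that $|W|\le(1-c)\eps$ for $\rho\le r\le r_1$.
\end{lem}
\begin{proof}
(i) Fix $t_0$ and $\sigma$, and put $a:=\rho(t_0)$. For $i=1,\dots,I$ let $d_i:=2^{-i}a$ and
\[
 \cC_i:=[a-d_i,a+d_i]\times\big[(t_0-(d_i/4C_1)^2)_+,\,t_0\big],\qquad S_i:=\sup_{\cC_i^\sigma}|W|.
\]
If $\lambda$ is small in dependence on $I$, then $|\rho-a|\le\frac12d_i$ in $\cC_i$ by Lemma \ref{hold}. Let $\Psi_i$
solve $\cH\Psi_i=0$ in the corresponding rectangle without truncation at $t=0$. We prescribe continuous boundary values in
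$[0,1]$ which equal $1$ on the lateral sides. On the bottom, they equal $1$ where $\sigma(r-a)\ge-\frac12d_i$ and $0$ where
$-\frac78d_i\le\sigma(r-a)\le-\frac58d_i$. Harnack's inequality gives $\Psi_i\le1-c$ in $\cC_{i+1}$, with universal $c>0$.
If $\cC_i$ meets $\{t=0\}$, then $|W|\le C(n)2^{-i}$ there by \eqref{W0}. Lemma \ref{amp} with
$\Psi=S_i\Psi_i+C(n)2^{-i}$ and error $2^{-I}$ therefore gives
\[
 S_{i+1}\le(1-c)S_i+(C(n)+1)2^{-i}.
\]
As $S_1\le3$, we obtain $S_I\le\delta$ for some $I=I(\delta,n,p,\tau)$, and we take $\eta'(\delta):=2^{-I}$.

(ii) Let $A:=16\tau+1$, $\rho(t_0)\le a\le a_0$ and $\cC:=[\frac a2,2a]\times[(t_0-Aa^2)_+,t_0]$. If $t_0\ge Aa^2$, the
bottom of $\cC$ does not meet $\cC^{1}$, by Lemma \ref{virial}. Otherwise $|W|\le\frac\eps2$ on their intersection, by
\eqref{W0}. Fix a nontrivial solution $\phi$ of $\cH\phi=0$ in $[\frac12,2]\times[-A,0]$ with $0\le\phi\le\frac12$ and
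zero lateral values, and put $c:=\frac12\phi(1,0)>0$. We apply Lemma \ref{amp} with $\sigma=1$, $\delta=c\eps$ and
$\Psi=\eps-\eps\phi(\frac ra,\frac{t-t_0}{a^2})$. This fixes $a_0$ and shows that $|W(a,t_0)|\le(1-c)\eps$.
For $a_0\le r\le r_1$, Lemma \ref{far} gives $|W|\le\frac\eps2$.
\end{proof}

\subsection{The interior of the shell}
Inside the shell there is so little mass that ordinary comparison suffices.

\begin{lem}\label{inside}
With a suitable universal $\theta$, for $r\le(1-\eta)\rho$ we have
\[
 -\Big(H+\frac12\Big)r^{n-1}-\frac54\min\Big\{1,\Big(\frac{8r}\rho\Big)^n\Big\}\le Z\le
 \Big(H+\frac12\Big)r^{n-1}-\theta\Big(\frac r\rho\Big)^n.
\]
Consequently, $|\nabla v|\le C\rho^{1-n}$ in $\Omega$.
\end{lem}
\begin{proof}
Let $G:=\{r<(1-\eta)\rho(t)\}$ and $\tilde u:=u\one_G$. In $G$ we have $M\le Cr^n$. By Lemmas \ref{hold} and \ref{tail},
Lemma \ref{moser} with $d=c\ell(r)$ also gives $M_r\le Cr^n/\ell(r)+C\le C$ there. Hence for all $x$ and $d>0$,
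\[
 \int_{B_d(x)}\tilde u\le Cd^{n-1}\min\big\{|x|+d,\ d\,(|x|+d)^{1-n}\big\}\le Cd^{n-1+\frac1n}.
\]
Let $\tilde v$ solve $\tau\tilde v_t=\Delta\tilde v-\tilde v+\tilde u$ in $\R^n$ with zero initial values. The heat kernel
representation yields $|\nabla\tilde v|\le C\int_0^ts^{-1+\frac1{2n}}ds=o(1)$. The function
$\hat Z:=Z+r^{n-1}\tilde v_r$ solves $\cH\hat Z+\hat Z=0$ in $G$. It vanishes at $r=0$, and it lies in
$[-\frac54,-\frac34]$ at $r=(1-\eta)\rho$. Initially,
\[
 -Hr^{n-1}-\psi(r/\lambda)\le\hat Z\le Hr^{n-1}-\tfrac12\psi(r/\lambda).
\]
Fix $t_0$. The functions $1$, $r^{n-1}$ and $r^n$ are supersolutions, and $\rho\ge\frac14\rho(t_0)$ on $[0,t_0]$.
This gives the lower bound at time $t_0$.

For the upper bound let $C_4:=8+2C_1^2$ and $\bar\rho^2(t):=C_4(\rho^2(t_0)+t_0-t)$, so that $\bar\rho\ge\rho$ on
$[0,t_0]$ by Lemma \ref{hold}. Let $A:=\max\{n,\tau C_4/4\}$, $z:=r/\bar\rho$ and $\Phi:=z^ne^{A(z^2-1)}$. Then
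\[
 \cH\Phi=\frac{\Phi}{\bar\rho^2}\Big(\frac{\tau C_4}2(n+2Az^2)-2A(n+2+2Az^2)\Big)\le0.
\]
In $G$ we have $\Phi\le1$, and $\Phi\le\psi(r/\lambda)$ at $t=0$. Thus $\hat Z\le Hr^{n-1}-\frac12e^{-t/\tau}\Phi$.
At $t=t_0$ this gives the claim with $\theta:=\frac14e^{-A}C_4^{-n/2}$.
\end{proof}

\subsection{Collapse in finite time}
All the inequalities defining $T_*$ have now been improved.

\begin{lem}\label{blow}
For small $\lambda$ we have $T_*=\tm=:T\le4\tau\lambda^2$ and
\begin{equation}\label{twosided}
 \sqrt{\frac{T-t}{4\tau}}\le\rho(t)\le C_1\sqrt{T-t}\qquad\mbox{for all }t\in[0,T).
\end{equation}
Moreover, the conclusions of Theorem \ref{main} {\rm(ii)} hold.
\end{lem}
\begin{proof}
Lemmas \ref{virial} and \ref{far}, together with $|Z|\le2$ on $[0,r_1]$, improve \eqref{B1}. Lemma \ref{inside} improves
\eqref{B3}, and Lemma \ref{impr} improves the first part of \eqref{B2}. Since $M$ is monotone in $r$ and
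$0\le M\le2+\frac\eps4+o(1)$ on $[0,r_1]$, Lemma \ref{micro} (i) gives $|M-1-Q(y)|\le\frac\eps2$ there.
All these improvements are uniform on $[0,T_*)$.

Suppose that $T_*<\tm$. Then $\rho$ is bounded away from $0$, because $u$ is bounded and $M(\rho,t)\ge\frac12$. So $\rho$
extends beyond $T_*$, and \eqref{B1}--\eqref{B3} persist by continuity. This is impossible, and thus
$T_*=\tm\le4\tau\lambda^2$.

If $\inf\rho$ were positive, then $\nabla v$ and, by Lemma \ref{moser}, $u$ would be bounded, contrary to Proposition
\ref{loc}. Hence $\rho(t)\to0$ as $t\nearrow T$ by Lemma \ref{virial}, and Lemmas \ref{hold} and \ref{virial} give
\eqref{twosided}. By Lemma \ref{far}, $u$ is bounded away from the origin, and so is $\nabla v$. By parabolic H\"older
estimates, $u(\cdot,t)$ therefore converges locally uniformly in $\bom\setminus\{0\}$ to some $u_*\in L^1(\Omega)$.
Mass conservation gives $u(\cdot,t)\stackrel{\star}{\rightharpoonup}m_*\delta_0+u_*$, and $m_*>0$ because
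$M(\rho(t),t)\ge\frac12$.
\end{proof}

\section{The law of collapse. Proof of Theorem \ref{main}}\label{s5}
We now fix one of the solutions from Lemma \ref{blow} and let $t\nearrow T$.

\subsection{The limiting mass and shape of the shell}
The shell exchanges some mass with its surroundings. We therefore introduce
\[
 \mu_*:=\frac12\,\sup_{K\ge2}\ \limsup_{t\nearrow T}M(K\rho(t),t).
\]
By Lemmas \ref{far} and \ref{tail}, $\mu_*$ is as close to $1$ as we wish if $\lambda$ is small.

\begin{lem}\label{sweep}
As $t\nearrow T$ we have $M\ge2\mu_*-C_0e^{-\frac45y}-o(1)$, uniformly for $r\ge\rho(t)$.
\end{lem}
\begin{proof}
Fix $K\ge2$. For $s$ close to $T$ let $a:=\rho(s)$, $h:=\ell(a)$ and $M_0:=M(Ka,s)\le3$. In this proof $o(1)$ refers to
$s\nearrow T$. As long as $t-s=O(ah)$, we have $t<T$ and $\rho(t)=(1+o(1))a$, by \eqref{twosided} and Lemma \ref{hold}.
During this time, $b(r^{1-n}Z)-\frac{n-1}r\ge\frac{2c}h$ on $[(1+\frac\eta{16})a,4Ka]$ with some $c=c(K)>0$. Let
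\[
 r_0(t):=Ka-\frac ch(t-s),\qquad E_1:=e^{-c(r-r_0(t))/h}\chi\Big(\frac r{2Ka}\Big),
\]
and define $s'=s+O(ah)$ by $r_0(s')=(1+\frac\eta{16})a$. As in Lemma \ref{tail}, $\cP E_1\ge-1$ for $r\ge r_0(t)$ and
$s\le t\le s'$. Hence $M\ge M_0-3E_1-3(t-s)$ there. In particular, $M(r,s')\ge M_0-o(1)$ for
$r\ge(1+\frac\eta8)\rho(s')$.

Next let $y_0$ start from the value $\eta\rho/(8\ell(\rho))$ at time $s'$ and solve $\dot y_0=-1/(20\ell^2(\rho))$ until
it reaches $0$. This takes a time $O(ah)$, and afterwards we put $y_0=0$. With $E$ from \eqref{Ebar}, the inequalities
\eqref{drift} show as before that $E_2:=e^{\frac45y_0}E$ satisfies $\cP E_2\ge-1$ for $y\ge K_0+y_0$. Thus
$M\ge M_0-o(1)-3E_2-3(T-s)$ in this region for all $t\in[s',T)$. It follows that
\[
 \liminf_{t\nearrow T}\ \inf_{r\ge\rho(t)}\big(M+C_0e^{-\frac45y}\big)\ge M(K\rho(s),s)-o(1).
\]
We now take the upper limit as $s\nearrow T$ and then the supremum over $K$.
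\end{proof}

For the next two lemmas we renormalize by \eqref{scale}. We divide $(u,v)$ by $\mu_*$, replace $f$ by $f_{\mu_*}$ and
$\ell$ by $\mu_*^{-p}\ell$, keep $\rho$, and redefine $y$ and $W$ accordingly. Then \eqref{MZ} and \eqref{ell} persist,
and the equation in \eqref{rho} acquires the factor $\mu_*^{1-p}$. As $\mu_*$ is close to $1$, \eqref{B2} holds with
$2\eps$, Lemma \ref{hold} holds with $2C_1$, and the other bounds of Section \ref{s4} on $Z$, $M_r$ and $\rho$ hold with
altered constants. Lemmas \ref{tail} and \ref{sweep} and the definition of $\mu_*$ give, for each $K$,
\begin{equation}\label{tail2}
 |M-1-Q(y)|\le2C_0e^{-\frac34|y|}+o(1)\qquad\mbox{as }t\nearrow T,\ \mbox{uniformly for }r\le K\rho(t).
\end{equation}

\begin{lem}\label{shape}
As $t\nearrow T$, we have $\ell(\rho)\rho^{n-1}u-U(y)\to0$ uniformly in $\Omega$. Moreover,
\begin{equation}\label{Wcont}
 \lim_{\delta\searrow0}\ \limsup_{t\nearrow T}\ \sup_{|r-\rho(t)|\le\delta\rho(t)}|W(r,t)|=0.
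\end{equation}
\end{lem}
\begin{proof}
We repeat the compactness argument of Lemma \ref{micro} for the present solution, with $t_k\nearrow T$ and with $r_k$
comparable to $\rho(t_k)$. Now $s_0=\infty$, and \eqref{tail2} replaces the mass bounds of Lemmas \ref{far} and
\ref{tail}. Proposition \ref{liou} still applies by our choice of $\eps$ and $C_*$. So both conclusions of Lemma
\ref{micro} hold for $t$ close to $T$, the second one for $\rho/K\le r\le K\rho$. The proofs of Lemma \ref{amp} for
$a=\rho(t_0)$ and of Lemma \ref{impr} (i) only involve such radii. They use the smallness of $\lambda$ only through these
two conclusions, the mass bounds just replaced, the smallness of $\rho$, and the initial values, which are no longer
reached. This proves \eqref{Wcont}.

By interior estimates the functions $\sM_k$ converge in $C^1_{loc}$ with respect to $x$. Hence the first claim holds
locally uniformly in $y$. By Lemmas \ref{virial} and \ref{inside} we may apply Lemma \ref{moser} with
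$d=c\ell(\rho(t))$ at every $r$. For $t$ close to $T$ this gives
\[
 \ell(\rho)\rho^{n-1}u(r,t)\le C\Big(\frac\rho{r+d}\Big)^{n-1}\sup_{t-d^2\le s\le t}\big(M(r+d,s)-M(r-d,s)\big).
\]
The right-hand side is $O(\rho^n)$ for $r\le\frac\rho2$ and $O(K^{1-n})$ for $r\ge K\rho$. In between it is at most
$Ce^{-|y|/2}+o(1)$, by \eqref{tail2} and Lemma \ref{hold}.
\end{proof}

\subsection{A supercooled Stefan problem}
On the scale $\rho$, the limit problem no longer contains $f$.

\begin{lem}\label{stefan}
The equation \eqref{kappa} has exactly one positive solution $\kappa_n$, and \eqref{law} holds.
\end{lem}
\begin{proof}
Let $F(\kappa):=\int_0^\kappa s^{n-1}e^{s^2/4}ds$. The function $F(\kappa)-\kappa^{n-2}e^{\kappa^2/4}$ vanishes at $0$
and has the derivative $\kappa^{n-3}e^{\kappa^2/4}(\frac12\kappa^2-n+2)$. This gives the first claim.

Let $a_k\searrow0$. For $r>0$ and $t<0$ put
\[
 W_k(r,t):=W(a_kr,T+\tau a_k^2t),\qquad\rho_k(t):=a_k^{-1}\rho(T+\tau a_k^2t).
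\]
By Lemma \ref{hold} and \eqref{twosided}, along a subsequence $\rho_k$ converges locally uniformly to a continuous
function $\varrho$ with $\frac12\sqrt{|t|}\le\varrho\le C\sqrt{|t|}$. We may also assume that $W_k$ converges
weakly-$\star$ to a bounded function $w$. Let $D:=\{r<\varrho(t)\}$. By \eqref{tail2}, the rescaled functions $Z$ and
$Z-M$ tend to $w+1-2\cdot\one_D$ and $w-1$, respectively. So \eqref{MZ} gives
\begin{equation}\label{st}
 w_t-Lw=2\,\partial_t\one_D\qquad\mbox{in the sense of distributions.}
\end{equation}
Thus $w$ is smooth off the curve $r=\varrho(t)$. By \eqref{Wcont} it is continuous and vanishes on this curve. By Lemma
\ref{inside} we have $|w-1|\le C(r/\varrho)^n$ in $D$.

The sets $\{\varrho(t)<r<K\}$ are bounded, and $Lr\le0$. Comparison with $\pm Cr/K$ therefore shows that $w=0$ outside $D$.
The function $G:=r^2+|t|$ satisfies $G_t-LG=2n-5\ge1$. Comparison with $-\delta G$ for arbitrary $\delta>0$ shows that
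$w\ge0$ in $D$, and then $w>0$ in $D$ by the strong maximum principle. Now $w$ is continuous, nonnegative and a solution
wherever it is positive, so $w_t-Lw\le0$ in the sense of distributions. By \eqref{st}, $\varrho$ is nonincreasing.

Consequently $\Theta(r,t):=\int_t^0w(r,s)\,ds$ is positive precisely in $D$. Integrating \eqref{st} we find that
$\Theta\in W^{2,1}_{\infty,loc}$ and
\begin{equation}\label{obst}
 \Theta_t-L\Theta=-2\cdot\one_{\{\Theta>0\}},\qquad\Theta(0,t)=|t|,\qquad0\le\Theta\le C|t|,\qquad
 \Theta=0\ \mbox{ for }r\ge C\sqrt{|t|}.
\end{equation}
This problem has only one solution. Indeed, the difference of two solutions is a subsolution of $\partial_t-L$ wherever it
is positive. For small $\gamma>0$, the function $|t|^\gamma G$ is a supersolution in $\{r\le C\sqrt{|t|}\}$, and it grows
faster than $|t|$ as $t\to-\infty$. So the difference is at most $\delta|t|^\gamma G$ for every $\delta>0$.

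Since \eqref{obst} is invariant under $\Theta\mapsto a^{-2}\Theta(ar,a^2t)$, it follows that $\varrho=\kappa\sqrt{|t|}$
for some $\kappa>0$, and that $w$ depends only on $r/\sqrt{|t|}$. Solving the resulting ODE gives
$w=1-F(r/\sqrt{|t|})/F(\kappa)$ in $D$. The jump condition in \eqref{st} is $w_r(\varrho(t)-,t)=2\dot\varrho(t)$. It
reads $F'(\kappa)=\kappa F(\kappa)$, which is \eqref{kappa}. Hence $\rho_k(-1)\to\kappa_n$. As $(a_k)$ was arbitrary,
this proves \eqref{law}.
\end{proof}

It remains to undo the normalizations and to place a light shell on an arbitrary background.

\begin{proof}[Proof of Theorem \ref{main}]
For $\mu_0>0$ and $H\ge1$, apply the above to $f_{\mu_0}$. We obtain $\lambda_0(\mu_0,H)>0$ such that all conclusions hold
for data satisfying \eqref{data} with $\lambda<\lambda_0(\mu_0,H)$. Let $\mathcal B$ consist of all pairs
$\mu_0\cdot(u_0,v_0)$ arising in this way. It is a union of open subsets of $\cX$. By \eqref{scale}, part (ii) follows
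from Lemma \ref{blow}. Part (iii) follows with $\mu:=\mu_0\mu_*$ from Lemmas \ref{shape} and \ref{stefan}, because by
\eqref{ell} the renormalized width $\ell(\rho)$ is asymptotic to $1/b(\mu\rho^{1-n})$.

For (i), note that $\int_\Omega u_\lambda\le3|\partial B_1|$ for small $\lambda$. Also $|\nabla v_\lambda|\le|x|^{1-n}$ and
$v_\lambda(R)=0$, so that $\|v_\lambda\|_{W^{1,s}(\Omega)}\le C(n,R,s)$ for $s<\frac n{n-1}$. Moreover $v_\lambda\ge0$.
This is clear for $r\ge\lambda$, and for $r<\lambda$ we have
$v_\lambda\ge\lambda^{2-n}(\frac1{n-2}-\frac1{2n}-o(1))$. Given $(\bar u,\bar v)$ and a small $\mu_0>0$, we choose
$H>1+\mu_0^{-1}(\|\bar u\|_{L^\infty}+\|\nabla\bar v\|_{L^\infty})$ and then $\lambda$ small. The pair
\[
 \bigg(\Big(1-\frac{\mu_0\int_\Omega u_\lambda}{\int_\Omega\bar u}\Big)\bar u+\mu_0u_\lambda,\ \ \bar v+\mu_0v_\lambda\bigg)
\]
belongs to $\mathcal B$ and has the same mass as $\bar u$. Its distance from $(\bar u,\bar v)$ in
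$L^1(\Omega)\times W^{1,s}(\Omega)$ is $O(\mu_0)$.
\end{proof}

\section{Boundedness above the critical exponent. Proof of Proposition \ref{bdd}}
We recall the argument of \cite[Section 4]{W}, in which only the source of the gradient bound has to be changed.

\begin{proof}[Proof of Proposition \ref{bdd}]
We may assume that $\alpha<\frac12$. Since $(1-2\alpha)n<\frac n{n-1}$, there are $s\in(1,\frac n{n-1})$ and $q>n$ with
$(1-2\alpha)q<s$. By mass conservation and the smoothing estimates for the Neumann heat semigroup, $\nabla v$ is bounded
in $L^s(\Omega)$. H\"older's inequality and interpolation with the mass give
$\|uf(|\nabla v|^2)\nabla v\|_{L^q(\Omega)}\le C\|u\|_{L^\infty(\Omega)}^\vartheta$ with some $\vartheta<1$. As $q>n$,
the variation-of-constants formula shows that $S(t):=\sup_{\Omega\times(0,t)}u$ satisfies $S\le C+CS^\vartheta$, with $C$
independent of $t$. So $u$ is bounded, $\tm=\infty$ by Proposition \ref{loc}, and $v$ is bounded by comparison.
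\end{proof}

\end{document}
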